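\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ee}{\varepsilon}
\newcommand{\pb}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}

\title{\bf Small deviation constants for fractional stable processes by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Lifshits and Simon proved that $\ee^{\gamma}\log\pb[\|R\|\le\ee]$ has a negative limit as $\ee\downarrow0$. Here $R$ is a symmetric stable Riemann-Liouville process of index $H$, the semi-norm is translation invariant, $\beta$-self-similar and $p$-superadditive, and $1/\gamma=H-\beta-1/p>0$. We give a direct proof, by a greedy partition of the time axis and a union bound. It needs no Laplace transform and no Tauberian theorem, and it is the same for all $p\in(0,\infty]$. A second counting argument gives, under the original hypotheses, the finiteness of the limit and its extension to linear fractional stable motion, without wavelets or \v Sid\'ak's inequality.
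\end{abstract}

\section{Introduction}

The small deviation problem for a process $Y$ and a semi-norm $\|\cdot\|$ asks how fast $\pb[\|Y\|\le\ee]$ decreases as $\ee\downarrow0$. One first looks for the order of its logarithm, and then for an exact constant. Stolz \cite{St} found the order for a large family of Gaussian processes and semi-norms. Li and Linde \cite{LL} and Shao \cite{Sh} showed that the constant exists for fractional Brownian motion in the uniform norm.

The general result is due to Lifshits and Simon \cite{LS}. Their main theorem states that
\begin{equation}\label{limit}
\lim_{\ee\downarrow0}\ee^{\gamma}\log\pb[\|R\|\le\ee]=-\K,\qquad \gamma=(H-\beta-1/p)^{-1},
\end{equation}
with $\K\in(0,\infty]$, for a symmetric $\alpha$-stable Riemann-Liouville process $R$ and a translation invariant, $\beta$-self-similar, $p$-superadditive semi-norm with $\beta+1/p<H$. They show that the logarithm of the Laplace transform of $\|R\|^p$ is subadditive in a suitable parameter, and return to probabilities through de Bruijn's exponential Tauberian theorem. The case $p=\infty$ has a separate proof. They also give conditions under which $\K$ is finite and is the constant of the linear fractional stable motion as well. That part rests on Daubechies and Schauder expansions, on estimates of their random coefficients, and on a stable version of \v Sid\'ak's inequality.

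The later treatments of (\ref{limit}) known to us either quote it \cite{ALL,Au} or follow the same Tauberian route \cite{Si}. Other approaches to the lower bounds use entropy numbers of operators \cite{AS,ALL}, or the Chen-Li inequality together with (\ref{limit}) itself \cite{Au}.

We obtain (\ref{limit}) from an inequality for the distribution function $F(\ee)=\pb[\|R\|\le\ee]$. For all $\ee>0$ and all integers $n,L\ge1$,
\begin{equation}\label{key}
F\big(c_L\,\ee\,n^{-1/\gamma}\big)\le\big(2^{L+1}F(\ee)\big)^n,\qquad c_L=\Big(\frac{L}{L+1}\Big)^{H-\beta}.
\end{equation}
When $p<\infty$, a path with a small semi-norm need not be proportionately small on each piece of a fixed partition. This is the difficulty that the Laplace transform handles in \cite{LS}. We let the path choose the partition instead. By self-similarity the probability attached to a piece does not depend on its length, and the number of partitions only contributes the factor $2^{L+1}$ in (\ref{key}). The whole proof is in Section 3, and its only outside ingredient is Anderson's inequality.

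Sections 4 and 5 recover the finiteness of $\K$ and the result for linear fractional stable motion. There we record the integer parts of a path at finitely many times and apply the pigeonhole principle. Section 6 lists examples.

Several ideas are borrowed. The conditional use of Anderson's inequality, and the passage from $R$ to the fractional motion, come from \cite{LL,LS}. Adaptive partitions for superadditive set functions go back at least to Birman and Solomyak \cite{BS}, and greedy times are a standard tool for rough paths \cite{CLL}. Deducing a small ball estimate from a covering is the easy half of the method of Kuelbs and Li \cite{KL}, and our count of smooth functions is in the manner of Kolmogorov and Tikhomirov \cite{KT}. Restricting each block of the noise separately is customary for L\'evy processes, see \cite{Si}. We have not found (\ref{key}), or a proof of (\ref{limit}) by adaptive partitions, in the literature.

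\section{Preliminaries}

\subsection{The semi-norms}

We keep the framework of \cite{LS}. A semi-norm on a linear space $\mathcal F$ of real functions is a family $\|\cdot\|_I$ of semi-norms indexed by the compact intervals, where $\|f\|_I$ depends only on the restriction of $f$ to $I$. We write $\|f\|=\|f\|_{[0,1]}$. It is understood that the paths of our processes lie in $\mathcal F$ and that the semi-norms are measurable. The value $+\infty$ is allowed.

Fix $\beta\in\R$ and $p\in(0,\infty]$. Put $|(x_k)|_{\ell^p}=(\sum|x_k|^p)^{1/p}$, read as $\max|x_k|$ if $p=\infty$. An \emph{upper $(\beta,p)$-semi-norm} is one that satisfies:
\begin{itemize}
\item[(A)] $\|f\|_I\le\|f\|_J$ for $I\subset J$;
\item[(B)] $\|f(\cdot-c)\|_I=\|f\|_{I-c}$ for $c\in\R$;
\item[(C)] $\|f(c\,\cdot)\|_{I/c}=c^\beta\|f\|_I$ for $c>0$;
\item[(D)] $\|f\|_{[t_0,t_n]}\ge\big|(\|f\|_{[t_{k-1},t_k]})_{1\le k\le n}\big|_{\ell^p}$ for $t_0<\dots<t_n$.
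\end{itemize}

The remaining conditions are not used before Section 4. Let $\mathcal C^l_K$ be the space of compactly supported $\mathcal C^l$ functions, and let $\psi(t)=\max(0,1-|2t-1|)$.
\begin{itemize}
\item[(E)] For some integer $l$, the semi-norms are defined and finite on $\mathcal C^l_K$.
\item[(F)] $\|f\|_I\le\limsup\|f_n\|_I$ whenever $f_n\to f$ uniformly on $I$.
\item[(G)] $\|f\|_{[t_0,t_n]}\le C\big|(\|f\|_{[t_{k-1},t_k]})_{1\le k\le n}\big|_{\ell^p}$ whenever $f\in\mathcal C^l_K$ vanishes at $t_0<\dots<t_n$.
\item[(\~G)] $\big\|\sum_{k=1}^{2^j}x_k\,\psi(2^j\cdot-k+1)\big\|\le C\,2^{\beta j}|(x_k)|_{\ell^p}$ for all $j\ge0$ and $x_k\in\R$.
\end{itemize}
The class $\mathbf N(\beta,p)$ is defined by (A)--(G). The class $\tilde{\mathbf N}(\beta,p)$, relative to the Schauder system, is defined by (A)--(F) and (\~G).

The letter $C$ denotes finite positive constants. They may depend on the semi-norm and on the fixed parameters, but never on $n$, $j$, $\ee$ or the function considered.

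\subsection{The processes}

Let $Z$ and $\tilde Z$ be independent copies of a symmetric $\alpha$-stable L\'evy process, $0<\alpha\le2$. Let $H>0$ and $a=H-1/\alpha$. For $t\ge0$ set
$$R_t=\int_0^t(t-s)^a\,dZ_s,\qquad M_t=\int_0^\infty\big((t+s)^a-s^a\big)\,d\tilde Z_s,\qquad X_t=R_t+M_t,$$
the last two only when $H<1$. These are the Riemann-Liouville process (RLP), the long memory process, and the linear fractional stable motion (LFSM). For $\alpha=2$, $X$ is a multiple of fractional Brownian motion. We put $R_t=0$ for $t<0$.

All three processes are $H$-self-similar. With $b=H-\beta$, condition (C) therefore gives
\begin{equation}\label{scaling}
\|Y\|_{[0,t]}\stackrel{d}{=}t^{b}\,\|Y\|,\qquad Y\in\{R,M,X\},\ t>0.
\end{equation}

We use \emph{Anderson's inequality} in the following form. If $Y$ is a symmetric stable process, $q$ a measurable semi-norm and $f$ a deterministic function, then
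\begin{equation}\label{anderson}
\pb[q(Y+f)\le r]\le\pb[q(Y)\le r],\qquad r\ge0.
\end{equation}
The Gaussian case is in \cite{An,Bo}. The stable case follows because $Y$ is a mixture of centered Gaussian processes \cite[pp.~153--154]{ST}.

\section{Existence of the constant for the RLP}

The following is the main theorem of \cite{LS} (Theorem 4 there).

\begin{theorem}\label{main}
Let $\|\cdot\|$ be an upper $(\beta,p)$-semi-norm, let $0<\alpha\le2$ and $H>\beta+1/p$, and put $\gamma=(H-\beta-1/p)^{-1}$. Unless $\|R\|=0$ almost surely, there is $\K\in(0,\infty]$ such that
$$\lim_{\ee\downarrow0}\ee^\gamma\log\pb[\|R\|\le\ee]=-\K.$$
\end{theorem}

\begin{remark}
If $\|R\|=0$ almost surely, as for the zero semi-norm, the limit is trivially $0$. This case is tacitly excluded in \cite{LS}, and we exclude it from now on.
\end{remark}

\subsection{Quiet intervals}

Given $\ee\ge0$, call an interval $[u,v]$ with $0\le u<v$ \emph{quiet} if
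$$\|R\|_{[u,v]}\le\ee\,(v-u)^b.$$
The first lemma says that a prescribed chain of quiet intervals is unlikely. The second, which is deterministic, says that every small path has such a chain.

\begin{lemma}\label{product}
For fixed times $0=t_0<\dots<t_n$, the probability that all the intervals $[t_{k-1},t_k]$ are quiet is at most $F(\ee)^n$.
\end{lemma}

\begin{proof}
Let $\mathcal G_u=\sigma(Z_s,\,s\le u)$. For $t>u$,
$$R_t=\int_0^u(t-s)^a\,dZ_s+\int_u^t(t-s)^a\,dZ_s.$$
The first term is $\mathcal G_u$-measurable. The second is independent of $\mathcal G_u$ and is distributed, as a process, like $R_{t-u}$. By (\ref{anderson}), (B) and (\ref{scaling}),
$$\pb\big[[u,v]\text{ is quiet}\mid\mathcal G_u\big]\le\pb\big[\|R\|_{[0,v-u]}\le\ee(v-u)^b\big]=F(\ee).$$
The event on the left belongs to $\mathcal G_v$, so the lemma follows by induction on $n$.
\end{proof}

\begin{lemma}\label{greedy}
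Let $\ee>0$, let $n,L\ge1$ be integers, and put $N=(L+1)n$. If $\|R\|_{[0,N]}\le\ee\,n^{1/p}L^b$, then there are integers $0=t_0<\dots<t_n\le N$ such that all the intervals $[t_{k-1},t_k]$ are quiet.
\end{lemma}

\begin{proof}
Starting from $t_0=0$, let $t_k$ be the least integer in $(t_{k-1},N]$ for which $[t_{k-1},t_k]$ is quiet. Suppose that at some step $m\le n$ there is no such integer. Set $t_m=N+1$, and put $\lambda_k=t_k-1-t_{k-1}\ge0$ for $k\le m$ and $\lambda_k=0$ for $m<k\le n$. Then
$$\lambda_1+\dots+\lambda_n=N+1-m>Ln.$$
The intervals $[t_{k-1},t_k-1]$ with $\lambda_k>0$ are disjoint and lie in $[0,N]$. By construction, none of them is quiet. Applying (D) and discarding the gaps between them, we get
$$\|R\|_{[0,N]}\ge\ee\,\big|(\lambda_k^b)_{k\le n}\big|_{\ell^p}\ge\ee\,n^{1/p}\Big(\frac{\lambda_1+\dots+\lambda_n}{n}\Big)^b>\ee\,n^{1/p}L^b.$$
The middle inequality holds because the mean of order $bp\in(1,\infty]$ dominates the arithmetic mean. This contradicts the hypothesis.
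\end{proof}

\subsection{Proof of Theorem \ref{main}}

There are at most $2^N$ choices for the set $\{t_1,\dots,t_n\}$ in Lemma \ref{greedy}. Lemma \ref{product} and a union bound give
$$\pb\big[\|R\|_{[0,N]}\le\ee\,n^{1/p}L^b\big]\le2^NF(\ee)^n.$$
In view of (\ref{scaling}) and of $b-1/p=1/\gamma$, this is exactly (\ref{key}).

Fix $\ee$ and $L$. For small $\delta>0$ take $n=\lfloor(c_L\ee/\delta)^\gamma\rfloor$. Then $\delta\le c_L\ee\,n^{-1/\gamma}$, and $n\delta^\gamma\to(c_L\ee)^\gamma$ as $\delta\downarrow0$. Since $F$ is nondecreasing, (\ref{key}) yields
\begin{equation}\label{limsup}
\limsup_{\delta\downarrow0}\delta^\gamma\log F(\delta)\le c_L^\gamma\,\ee^\gamma\big(\log F(\ee)+(L+1)\log2\big),
\end{equation}
with $\log0=-\infty$. Take the lower limit of the right-hand side as $\ee\downarrow0$, and then let $L\to\infty$, so that $c_L\to1$. We obtain
$$\limsup_{\delta\downarrow0}\delta^\gamma\log F(\delta)\le\liminf_{\ee\downarrow0}\ee^\gamma\log F(\ee).$$
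Hence the limit exists in $[-\infty,0]$.

It remains to see that it is negative. By (\ref{scaling}), (A) and Lemma \ref{product} with $\ee=0$, we have $F(0)=\pb[\|R\|_{[0,2]}=0]\le F(0)^2$. As $F(0)<1$, this forces $F(0)=0$. So $F(\ee)<1/4$ for some $\ee>0$, and for this $\ee$ and $L=1$ the right-hand side of (\ref{limsup}) is negative. \qed

\section{Lower bounds: a finite constant for the continuous RLP}

Put $H_*=H$ if $\alpha=2$, and $H_*=H-1/\alpha$ if $\alpha<2$. The lower bounds of \cite{LS} assume that $R$ is continuous, which means $H_*>0$, and that $H_*>\beta+1/p$. In short, they assume
\begin{equation}\label{hyp}
H_*>\max(0,\beta+1/p).
\end{equation}

\begin{theorem}\label{lower}
Assume {\rm(A)--(C)}, {\rm(E)}, {\rm(F)} and {\rm(\ref{hyp})}. Assume also either {\rm(G)}, or {\rm(\~G)} and $\beta+1/p<2$. Then
$$\liminf_{\ee\downarrow0}\ee^\gamma\log\pb[\|R\|\le\ee]>-\infty.$$
\end{theorem}

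\begin{corollary}\label{finite}
Under {\rm(\ref{hyp})}, the constant $\K$ of Theorem \ref{main} is finite if $\|\cdot\|\in\mathbf N(\beta,p)$, or if $\|\cdot\|\in\tilde{\mathbf N}(\beta,p)$ and $\beta+1/p<2$.
\end{corollary}

This contains Corollaries 8 and 10 of \cite{LS}. The latter requires $H<2$, which implies $\beta+1/p<2$.

For this section and the next, fix a non-integer $\eta$ with
$$\max(0,\beta+1/p)<\eta<H_*,$$
and with $\eta<2$ in the case of (\~G). We first replace $\|\cdot\|$ by the H\"older norm of order $\eta$, and then count paths.

\subsection{Comparison with a H\"older norm}

For an integer $m\ge0$ let $|f|_{m,I}=\sum_{k\le m}\sup_I|f^{(k)}|$. With $d=\lfloor\eta\rfloor$, let
$$|f|_{\eta,I}=|f|_{d,I}+\sup_{s,t\in I,\ 0<|t-s|\le1}\frac{|f^{(d)}(t)-f^{(d)}(s)|}{|t-s|^{\eta-d}}.$$
We omit $I$ when $I=\R$.

It is classical that $|R|_{\eta,I}<\infty$ a.s.\ for every compact $I\subset\R$. For $\alpha<2$, integration by parts gives
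\begin{equation}\label{parts}
R_t=a\int_0^t(t-s)^{a-1}Z_s\,ds,
\end{equation}
and a fractional integral of order $a$ of a locally bounded function is locally H\"older of every non-integer order $\le a$. For $\alpha=2$, $R$ is a multiple of the $d$-fold primitive of the RLP of index $H-d$, to which Kolmogorov's criterion applies.

The next lemma is deterministic. Its proof is the usual dyadic approximation of H\"older functions.

\begin{lemma}\label{compare}
For every $f\in\mathcal F$ and every integer $n\ge1$,
$$\|f\|_{[0,n]}\le C\,n^{1/p}\,|f|_{\eta,[0,n]}.$$
\end{lemma}

\begin{proof}
We may suppose $|f|_{\eta,[0,n]}=1$. Continue $f$ outside $[0,n]$ by its Taylor polynomials of degree $d$ at the endpoints, and multiply by a smooth cut-off. We may thus also suppose that $f$ has compact support and $|f|_\eta\le C$. We shall write $f=\sum_{j\ge0}g_j(2^j\cdot)$, with uniform convergence, where
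\begin{equation}\label{pieces}
\|g_j\|_{[0,N]}\le C\,2^{-j\eta}N^{1/p}\qquad\text{for all integers }N\ge1.
\end{equation}
This suffices, since (F) and (C) then give
$$\|f\|_{[0,n]}\le\sum_{j\ge0}2^{j\beta}\|g_j\|_{[0,2^jn]}\le Cn^{1/p}\sum_{j\ge0}2^{j(\beta+1/p-\eta)}\le Cn^{1/p}.$$

\emph{Under} (G). Consider the Banach space of $\mathcal C^l$ functions supported in $[0,2]$. On this space $\|\cdot\|_{[0,2]}$ is finite by (E) and lower semi-continuous by (F), so it is at most $C|\cdot|_l$ by Baire's theorem. Take a smooth $\chi$ supported in $[0,2]$ with $\sum_{k\in\mathbb Z}\chi(\cdot-k)=1$. For $g\in\mathcal C^l_K$, split $g=\sum_kg\chi(\cdot-k)$ according to the parity of $k$. Apply (G) to the even part on $[0,2N]$ and to the odd part on $[-1,2N-1]$, with subintervals of length $2$. By (A) and (B),
$$\|g\|_{[0,N]}\le CN^{1/p}|g|_l.$$
Now take a smooth compactly supported $\rho$ of integral $1$ whose moments of orders $1,\dots,d$ vanish. Set
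$$\kappa=\rho-\tfrac12\rho(\cdot/2),\qquad g_0=f*\rho,\qquad g_j=f(2^{-j}\cdot)*\kappa\quad(j\ge1).$$
The sum $\sum_{j\le J}g_j(2^jt)$ telescopes to $\int f(t-2^{-J}u)\rho(u)\,du$, which tends uniformly to $f(t)$. The function $\kappa$ and its derivatives are orthogonal to polynomials of degree $\le d$. Taylor's formula therefore gives $|g_j|_l\le C2^{-j\eta}$, and (\ref{pieces}) follows.

\emph{Under} (\~G). Let $g$ be a compactly supported polygonal function with integer nodes. It is the sum of two such functions, bounded by $\sup|g|$, which vanish at the even and at the odd integers respectively. Choose $i$ with $N\le2^i<2N$. On $[0,2^{i+1}]$ and $[-1,2^{i+1}-1]$ respectively, these two functions are rescaled Schauder sums of level $i$. So (A)--(C) and (\~G) give
$$\|g\|_{[0,N]}\le CN^{1/p}\sup|g|.$$
Let $f_j$ interpolate $f$ linearly on the grid $2^{-j}\mathbb Z$, let $f_{-1}=0$, and define $g_j$ by $g_j(2^j\cdot)=f_j-f_{j-1}$. For $j\ge1$, each value of $g_j$ at an integer is zero or, up to sign, half a second difference of $f$ with step $2^{-j}$. As $\eta<2$, we have $\sup|g_j|\le C2^{-j\eta}$, and (\ref{pieces}) follows again.
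\end{proof}

\subsection{Counting paths}

\begin{lemma}\label{pigeon}
Let $Y$ and $q$ be as in {\rm(\ref{anderson})}. Suppose that an event $E$ is the union of at most $D$ events, on each of which any two paths of $Y$ are within $q$-distance $r$. Then $\pb[q(Y)\le r]\ge\pb[E]/D$.
\end{lemma}

\begin{proof}
One of these events has probability at least $\pb[E]/D$. If $f$ is one of its paths, the event is contained in $\{q(Y-f)\le r\}$. Apply (\ref{anderson}).
\end{proof}

\begin{prop}\label{blocks}
For every integer $n\ge1$, $\ \pb\big[|R|_{\eta,[0,n]}\le C\big]\ge e^{-Cn}$.
\end{prop}

\begin{proof}
Cut the noise into unit blocks. For $i\ge0$ set
$$\xi_i(t)=\int_0^{t\wedge1}(t-s)^a\,dZ_{i+s}\quad(t>0),\qquad\xi_i(t)=0\quad(t\le0).$$
The $\xi_i$ are i.i.d., and $R_t=\sum_{i<n}\xi_i(t-i)$ for $t\le n$. The process $\xi_0$ is the difference of $R$ and a shifted copy of $R$, so it is locally $\eta$-H\"older. For $t>1$ it is smooth, because
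$$\xi_0(t)=(t-1)^aZ_1+a\int_0^1(t-s)^{a-1}Z_s\,ds.$$
Fix an integer $m\ge H+2$. The same formula shows that $\xi_0^{(m)}(t)=O(t^{-2})$ a.s.\ as $t\to\infty$.

Let $\theta$ be smooth, equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. Put $u_i=\theta\xi_i$ and $v_i=(1-\theta)\xi_i$. For a large constant $A$, each of the independent events
$$\Big\{|u_i|_\eta\le A,\quad|v_i^{(m)}(t)|\le\frac{A}{1+t^2}\ \text{ for all }t\in\R\Big\}$$
has probability at least $1/2$. Their intersection $E$ over $0\le i<n$ satisfies $\pb[E]\ge2^{-n}$.

On $[0,n]$ we have $R=U+V$, where $U=\sum_{i<n}u_i(\cdot-i)$ and $V=\sum_{i<n}v_i(\cdot-i)$. The $u_i$ are supported in $[0,3]$, and $\sum_i(1+(t-i)^2)^{-1}$ is bounded in $t$. Hence, on $E$,
\begin{equation}\label{UV}
|U|_\eta\le C,\qquad\sup|V^{(m)}|\le C,\qquad V=0\ \text{ on }(-\infty,0].
\end{equation}

Partition $E$ according to the integers $z_k=\lfloor V(k)\rfloor$, $k\le n$, which vanish for $k\le0$. An $m$-th difference of $V$ with unit step is bounded by $\sup|V^{(m)}|$, so
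$$\Big|\sum_{i=0}^m(-1)^i\binom mi z_{k-i}\Big|\le C+2^m.$$
Given its predecessors, $z_k$ can thus take only a bounded number of values. The partition therefore has at most $C^n$ classes.

Let $W$ be the difference of two paths of $V$ from the same class. Then $|W(k)|\le1$ for all integers $k\le n$, and $\sup|W^{(m)}|\le C$. For $1\le k\le n$, let $P$ be the Taylor polynomial of $W$ of degree $m-1$ at $k$. Then $|W-P|_{m,[k-m,k]}\le C$. In particular $|P|\le C$ at the integers of $[k-m,k]$, and Lagrange interpolation gives $|P|_{m,[k-m,k]}\le C$. It follows that $|W|_{m,[0,n]}\le C$, and so $|W|_{\eta,[0,n]}\le C$ because $m>\eta$.

By (\ref{UV}), two paths of $R$ from the same class are thus within distance $C$ for $|\cdot|_{\eta,[0,n]}$. Lemma \ref{pigeon} gives the lower bound $2^{-n}C^{-n}$.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}

By (\ref{scaling}), Lemma \ref{compare} and Proposition \ref{blocks},
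$$F\big(Cn^{-1/\gamma}\big)=\pb\big[\|R\|_{[0,n]}\le Cn^{1/p}\big]\ge e^{-Cn}$$
for all $n\ge1$. Take $n=\lceil(C/\ee)^\gamma\rceil$. \qed

\section{The long memory process: the constant for the continuous LFSM}

The next statement contains Theorem 13 of \cite{LS}. When $\alpha=2$ it applies to fractional Brownian motion of any index in $(0,1)$ that exceeds $\beta+1/p$.

\begin{theorem}\label{lfsm}
Let $\|\cdot\|$ belong to $\mathbf N(\beta,p)$ or to $\tilde{\mathbf N}(\beta,p)$. Assume $H<1$ and {\rm(\ref{hyp})}. Then
$$\lim_{\ee\downarrow0}\ee^\gamma\log\pb[\|X\|\le\ee]=-\K,$$
where $\K\in(0,\infty)$ is the constant of the RLP with the same parameters.
\end{theorem}

The hypotheses imply $\alpha>1$ and $\eta<1$. They also give $|M|_{\eta,[0,1]}<\infty$ a.s. Indeed $M=X-R$, and Kolmogorov's criterion applies to $X$, whose stationary increments satisfy $\esp|X_t-X_s|^r=C|t-s|^{rH}$ for $0<r<\alpha$, and for all $r>0$ if $\alpha=2$.

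\subsection{Counting paths of $M$}

Since $M$ flattens out at infinity, fewer sampling times are needed than for $R$.

\begin{prop}\label{memory}
Fix $h\in(H,1)$. For every integer $n\ge1$, $\ \pb\big[|M|_{\eta,[0,n]}\le C\big]\ge e^{-Cn^h}$.
\end{prop}

\begin{proof}
The variable $\zeta=\int_0^\infty(1+s)^{a-1-h}|\tilde Z_s|\,ds$ has finite mean, because $\esp|\tilde Z_s|=Cs^{1/\alpha}$ and $h>H$. For $t\ge1$, integration by parts gives
$$M_t-M_1=-a\int_0^\infty\big((t+s)^{a-1}-(1+s)^{a-1}\big)\tilde Z_s\,ds,$$
since the boundary term at $s=T$ is $O(T^{H-1})$ in mean. Differentiating, we get
$$|M'_t|\le C\int_0^\infty(t+s)^{a-2}|\tilde Z_s|\,ds\le C\zeta\,t^{h-1}.$$
So for a large constant $A$, the event
$$E=\big\{|M|_{\eta,[0,1]}\le A,\quad|M'_t|\le Ah\,t^{h-1}\ \text{ for all }t>1\big\}$$
has probability at least $1/2$. On $E$ we have $|M_t-M_s|\le2A|t-s|^\eta$ whenever $|t-s|\le1$. Moreover $M$ oscillates by at most $A$ between consecutive times $\tau_k=k^{1/h}$, $k\ge0$.

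Partition $E$ according to the integers $\lfloor M_{\tau_k}\rfloor$, $k\le\lceil n^h\rceil$. As $M_0=0$, there are at most $(2A+3)^{\lceil n^h\rceil}$ classes. Two paths from one class differ by at most $2A+1$ everywhere on $[0,n]$, hence by at most $6A+1$ for $|\cdot|_{\eta,[0,n]}$. Apply Lemma \ref{pigeon}.
\end{proof}

\subsection{Proof of Theorem \ref{lfsm}}

By (\ref{scaling}), Lemma \ref{compare} and Proposition \ref{memory}, we have $\pb[\|M\|\le Cn^{-1/\gamma}]\ge e^{-Cn^h}$. Since $h<1$, it follows that $\ee^\gamma\log\pb[\|M\|\le\ee]\to0$.

We finish as in \cite{LL}. For $0<\delta<1$, the independence of $R$ and $M$ and (\ref{anderson}) give
$$F\big((1-\delta)\ee\big)\,\pb[\|M\|\le\delta\ee]\le\pb[\|X\|\le\ee]\le F(\ee).$$
By Theorem \ref{main} and Corollary \ref{finite}, every limit point of $\ee^\gamma\log\pb[\|X\|\le\ee]$ lies between $-(1-\delta)^{-\gamma}\K$ and $-\K$. Let $\delta\downarrow0$. \qed

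\section{Examples}

The following semi-norms belong to $\mathbf N(\beta,p)$, see \cite[Section 2]{LS}. Here $r\ge1$ and $0<\nu<1$.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$\|\cdot\|$ & $(\beta,p)$ & $1/\gamma$\\
\hline\hline
Supremum & $(0,\infty)$ & $H$\\ \hline
$L_r$ & $(-1/r,r)$ & $H$\\ \hline
$\nu$-H\"older & $(\nu,\infty)$ & $H-\nu$\\ \hline
$r$-variation & $(0,r)$ & $H-1/r$\\ \hline
\end{tabular}
\end{center}

For each of them the constant of $R$ exists as soon as the last entry is positive. Under (\ref{hyp}) it is finite, and it is shared by $X$ if $H<1$.

The argument also covers a boundary case left aside in \cite[Section 6.4]{LS}: the $\nu$-H\"older semi-norm of $R$ with $\alpha<2$ and $\nu=H-1/\alpha\in(0,1)$. Proposition \ref{blocks} uses only that $\eta<H$ and that $R$ is locally $\eta$-H\"older. By (\ref{parts}) it therefore holds with $\eta=\nu$. The $\nu$-H\"older semi-norm on $[0,n]$ is at most $2|\cdot|_{\nu,[0,n]}$, which replaces Lemma \ref{compare}. Hence $\K$ is finite, with $\gamma=\alpha$.

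\section{Concluding remarks}

(a) Inequality (\ref{limsup}) is quantitative. When $\K<\infty$, it says that
$$-\log F(\ee)\le\K\,(1+1/L)^{b\gamma}\,\ee^{-\gamma}+(L+1)\log2$$
for all $\ee>0$ and $L\ge1$. The choice $L=\lceil\ee^{-\gamma/2}\rceil$ gives the one-sided error bound $-\log F(\ee)\le\K\ee^{-\gamma}+O(\ee^{-\gamma/2})$.

\medskip\noindent
(b) Two auxiliary lower bounds in \cite{LS}, Theorems 9 and 12, are formulated under (\~G) without assuming (C). We have used (C) throughout. It is a hypothesis of all the results of \cite{LS} on the constant $\K$, so these are recovered in full.

\end{document}
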